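# Midisuperspace models with a prescribed flow of the spectral dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spherically symmetric midisuperspace Hamiltonians containing three arbitrary functions admit black holes that suggest a scale dependent spacetime dimension. The corresponding flow of the spectral dimension has so far only been estimated. We determine which flows these models can carry, for diffusion from the centre of the massless solution. In a class defined by scale invariant smoothness bounds, radial measures and spectral densities are shown to be in one-to-one correspondence. Once the diffusion is tied to the dynamics, the spectral dimension therefore fixes the Hamiltonian and its black holes. Up to an arbitrarily small uniform error, complete monotonicity of the radial return probability is the only restriction on a bounded flow that stays away from one. The curve fitted to causal dynamical triangulations is reproduced exactly at all diffusion times. For the flow from four to two dimensions this can be done with the ordinary Laplace–Beltrami operator.

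## I. Introduction

The phase space of spherically symmetric gravity is the same for any number of angular directions. Its constraint algebra can also be represented by a family of second derivative Hamiltonians containing three arbitrary functions [1]. Tibrewala [2] showed that this family contains general relativity in every dimension, and argued that it can describe fractional and emergent dimensions. His example is a black hole with a radius dependent fall-off exponent. Its spectral dimension was computed from the first Seeley–DeWitt coefficient and has the form $d_S=4-O(\tau)$, where $\tau$ is the diffusion time. This is a curvature correction, and it disappears as $\tau\to0$.

The flows found in quantum gravity [3,4] persist at short times. In causal dynamical triangulations (CDT) the data are fitted by

$$d_S(\tau)=d_\infty-(d_\infty-d_0)\frac{\ell^2}{\tau+\ell^2},\tag{1}$$

with $d_\infty=4.02\pm0.1$ and $d_0=1.80\pm0.25$ [3]. One would like to know whether a midisuperspace model can produce such a curve, which other curves are possible, and whether the curve determines the model.

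The closest earlier work is that of Carlip and Grumiller [5]. They insert a running dimension into a dilaton potential and identify it with $d_S$ in an approximation of slow variation. Giasemidis, Wheater and Zohren [6] obtain the return probability behind (1), for $(d_0,d_\infty)=(2,4)$, from walks at the root of radial multigraphs. Their result holds up to slowly varying factors and rests on assumptions about volume and resistance growth. Flows have also been modelled by dispersion relations [7], multiscale measures [8] and spaces with prescribed heat kernel bounds [9]. More recently, covariant spherical dynamics has been reconstructed from a given family of metrics [10], and generalized dilaton theories have been lifted to any dimension $d\ge4$ [11]. These last constructions take a metric or an action as input, and do not start from a heat kernel.

Here we solve the inverse problem for the heat kernel. The background is the theory of Krein and de Branges [12], extended to singular endpoints by Kotani [13]. It associates a generalized string with a spectral measure, and relates their power law asymptotics [14]. Such a string may have atoms and gaps, and then it defines no Hamiltonian. More explicit reconstructions are known for densities approaching a fixed power [15] and for Paley–Wiener sampling measures [16]. We need a smoothness theorem that is uniform over all scales and assumes no limiting power at either end. We have not found one in the literature, and we prove one using the reproducing kernels of [12,16] and a dilation argument.

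Section II presents the Hamiltonians. Section III proves the correspondence between radial measures and spectral densities. Section IV classifies the flows and realizes (1). Section V contains our conclusions.

## II. Second derivative Hamiltonians with a flat ground state

Write $E$ for the variable $\bar E^r$ of [2]. The metric and the constraints are

$$ds^2=-N^2dt^2+\frac{(E^\varphi)^2}{E}(dr+N^rdt)^2+E\,d\Omega^2,$$

$$H=-aEK_\varphi K_r-\frac b2K_\varphi^2E^\varphi+\frac1a\Big(\frac{E'}{E^\varphi}\Big)'-\gamma\frac{E'^2}{E^\varphi}-vE^\varphi,\qquad D=K_rE'-K_\varphi'E^\varphi .\tag{2}$$

The three arbitrary functions of $E$ are $a=8G_3A_1$, $b=8G_3A_2$ and $v=\Lambda_3A_5/4G_3$. The constraint algebra is that of general relativity provided [1,2]

$$\gamma=\frac1{2aE}+\frac1{a^2}\frac{da}{dE}-\frac b{2a^2E}.$$

Consider static configurations, with $K_\varphi=K_r=N^r=0$ and $E'\ne0$, and put $Y=(E'/E^\varphi)^2$. The equations $H=0$ and $\dot K_\varphi=0$ become

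$$\frac{dY}{dE}=2a(\gamma Y+v),\qquad Y\frac{d}{dE}\frac Na=N(v-\gamma Y).\tag{3}$$

The remaining equation $\dot K_r=0$ follows because the evolution preserves $D=0$. If $\chi$ is a nonzero solution of $d\chi/dE=2a\gamma\chi$, then (3) gives $N^2\propto a^2Y/\chi^2$.

Now take smooth positive functions $R(r)$ and $\phi(r)$ with $R'>0$. Define functions of $E=R(r)^2$ by

$$a=R'\phi,\qquad b=R'\phi+\tfrac12R\phi',\qquad v=-\frac{\phi'}{R\phi^2}.\tag{4}$$

Substitution gives $\chi=R'^2\phi$ and the general solution $Y=4R'^2(1-\mu\phi)$, with $\mu$ constant. The static solutions are therefore

$$ds^2=-(1-\mu\phi)\,dt^2+\frac{dr^2}{1-\mu\phi}+R^2d\Omega^2 .\tag{5}$$

The choice $R=r$, $\phi\propto r^{1-n}$ is general relativity in $n+2$ dimensions without a cosmological constant. The example of [2] is also of the form (4). For $\mu=0$ the $t$–$r$ plane is flat.

## III. Does diffusion determine a symmetry reduced model?

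On the Euclidean version of the solution $\mu=0$, spherically symmetric diffusion is generated by

$$\Delta=\partial_t^2-L,\qquad L=-w^{-1}\partial_r\,w\,\partial_r ,\tag{6}$$

where $w(r)$ is the measure of the symmetry orbit at $r$. The local number of angular dimensions is $n(r)=rw'/w$. We treat three ways of tying $w$ to the dynamics.

- **Gauss law (G).** As in [2], take $R=r$ and read the dimension from $g_{tt}$. Requiring a constant flux $w\phi'=-1$ and $\phi(\infty)=0$ gives $\phi=\int_r^\infty ds/w$. The Newtonian potential is then the Green function of $L$. This needs $\int^\infty ds/w<\infty$.
- **Laplace–Beltrami (LB).** Take two-spheres with $R=\sqrt w$, and the same $\phi$. Then (6) is the Laplace–Beltrami operator of the four-metric, acting on symmetric functions. This needs $w'>0$ as well.
- **Dilaton (X).** As in [5], take $R=r$ and let $w$ be the dilaton, so that $\phi=1/w'$. This needs $w'>0$.

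In each case $w$ fixes the Hamiltonian through (4). We start the diffusion at $r=0$, so that only the symmetric modes contribute. In (LB) the orbit $r=0$ is a reflecting sphere if $w(0)>0$, and the initial distribution is then uniform on it.

Let $\mathcal S$ be the class of positive smooth functions $g$ on $(0,\infty)$ for which there are constants $C_j$ with

$$|(x\partial_x)^jg|\le C_j\,g\quad(j\ge1),\qquad \int_0^xg\le C_0\,xg(x).\tag{7}$$

The first condition says that every derivative of $\ln g$ with respect to $\ln x$ is bounded. Given the first, the second is equivalent to

$$t\,g(t)\le C\,(t/y)^\epsilon\,y\,g(y)\qquad(t\le y)\tag{8}$$

for some $\epsilon>0$. Indeed, $G=\int_0^xg$ satisfies $xG'\ge G/C_0$ and $G\ge xg/(1+C_1)$, which gives (8). The converse follows by integration.

The constants $C_j$ are unchanged by $g\to c\,g(\lambda\,\cdot)$. The class allows any number of plateaus in $n(r)$, and also log-periodic oscillations. Below, $\asymp$ means that the ratio of the two sides lies between positive constants.

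For $w\in\mathcal S$ we impose zero flux at $r=0$. The regular solution of $Lu=k^2u$ is defined by

$$u_k(r)=1-k^2\int_0^r\frac{dy}{w(y)}\int_0^yw\,u_k .\tag{9}$$

We use the standard eigenfunction expansion [12,13]. It provides a unique measure $\rho$ on $[0,\infty)$ such that $g\mapsto\hat g(k)=\int g\,u_kw\,dr$ is unitary from $L^2(w\,dr)$ onto $L^2(\rho)$, and this map turns $L$ into $k^2$. The radial and full return probabilities and the spectral dimension are

$$p(\tau)=\int e^{-\tau k^2}d\rho(k),\qquad P=\frac{p}{\sqrt{4\pi\tau}},\qquad d_S=-2\frac{d\ln P}{d\ln\tau}.\tag{10}$$

**Result 1.** *If $w\in\mathcal S$, then $d\rho=\varrho(k)\,dk$ with $\varrho\in\mathcal S$. The map $w\mapsto\varrho$ is a bijection of $\mathcal S$ onto itself, and*

$$\varrho(k)\,w(1/k)\asymp1.\tag{11}$$

The proof has five steps. The first treats the direct problem, the next three construct $w$ from $\varrho$, and the last gives uniqueness.

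*Step 1: from $w$ to $\varrho$.* Put $\sigma=\ln k$, $U(x)=u_k(x/k)$ and $W(x)=w(x/k)/w(1/k)$. On $[0,1]$, Eq. (9) reads $U=1-TU$, where

$$TU(x)=\int_0^xdy\int_0^ydt\,\exp\Big[-\int_t^yn(s/k)\frac{ds}s\Big]U(t).$$

By (7) and (8), the $j$th $\sigma$-derivative of the exponential is at most $C[1+\ln(y/t)]^j(y/t)^{1-\epsilon}$ in modulus. The $t$-integral of this bound is $O(y)$. Hence $T$ has bounded $\sigma$-derivatives as an operator on $C[0,1]$, and $\|T^m\|\le C^m/m!$. It follows that $U(1)$, $U'(1)$ and all their $\sigma$-derivatives are bounded uniformly in $k$.

Moreover $U(x_0)\ge1/2$ for a fixed small $x_0$, and the equation $U''+(n/x)U'+U=0$ has bounded coefficients on $[x_0,1]$. So the vector $(U(1),U'(1))$ is bounded away from zero.

For $x\ge1$ the function $\eta=\sqrt W\,U$ obeys

$$\eta''+\eta=q\eta,\qquad q=\frac{n(n-2)+2rn'}{4x^2}\bigg|_{r=x/k}.$$

The potential $q$ and all its $\sigma$-derivatives are $O(x^{-2})$. The variable $Z=e^{ix}(\eta+i\eta')$ satisfies $Z'=iq\,e^{ix}\,\mathrm{Re}(e^{-ix}Z)$. By Gronwall's inequality it has a limit $Z_\infty$, with $|Z_\infty|\asymp1$ and with bounded $\sigma$-derivatives.

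Thus $\sqrt w\,u_k$ oscillates at infinity with squared amplitude $w(1/k)|Z_\infty|^2$. For a potential integrable at infinity, the spectrum on $k>0$ is absolutely continuous, and its density is $2/\pi$ divided by this squared amplitude [15]:

$$\varrho(k)=\frac{2}{\pi\,w(1/k)\,|Z_\infty|^2}.\tag{12}$$

There is no atom at $k=0$, since $\int w=\infty$. Equation (12) gives (11) and the derivative bounds on $\varrho$. It also gives (8) for $\varrho$, because $k\varrho(k)\asymp1/(rw(r))$ at $r=1/k$.

We record two by-products. First,

$$|u_k(r)|\le C(1+|k|r)^C\ \ (k\in\mathbb R),\qquad |u_k(r)|\le C(1+|k|r)^Ce^{|k|r}\ \ (k\in\mathbb C).\tag{13}$$

For the second bound, the series solution of (9) gives $|u_k|\le u_{i|k|}$, and one repeats the estimates with $\eta''-\eta=q\eta$.

Second, suppose $w_j\to w$ smoothly on compact subsets of $(0,\infty)$, with common constants in (7). Dominated convergence in $T$, $q$ and (10) shows that $\varrho$, $p$ and $d_S$ converge pointwise.

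*Step 2: a smooth family of kernels.* Now let $\varrho\in\mathcal S$ be given. Extend it evenly and set $\langle f,g\rangle=\frac12\int_{\mathbb R}f\bar g\varrho\,dk$. Let $\mathcal H_r$ be the space of entire functions of exponential type at most $r$ and finite norm.

For some integer $m$ we have $\varrho\ge c\,|k^m(k+i)^{-2m}|^2$. By the Plancherel–Pólya theorem, $e^{\pm irz}f(z)z^m(z\pm i)^{-2m}$ belongs to the Hardy space of the upper or lower half plane, respectively. Together with the Phragmén–Lindelöf principle in the strip $|\mathrm{Im}\,z|\le1$, this gives

$$|f(z)|\le C_r(1+|z|)^me^{r|\mathrm{Im}\,z|}\|f\|.\tag{14}$$

So $\mathcal H_r$ is a Hilbert space with a reproducing kernel $\mathcal K_r(z,\zeta)=\sum_jf_j(z)f_j(\zeta)$. Here the $f_j$ form an orthonormal basis of real functions, each even or odd. Define the positive nondecreasing functions

$$V(r)=\mathcal K_r(0,0)=\sup_{f\in\mathcal H_r}\frac{|f(0)|^2}{\|f\|^2},\qquad V_1(r)=\partial_z\partial_\zeta\mathcal K_r(0,0)=\sup_{f\in\mathcal H_r}\frac{|f'(0)|^2}{\|f\|^2}.\tag{15}$$

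Differentiation is a bounded operator on $\mathcal H_r$. To see this, note from (14) that $f$ has a compactly supported Fourier transform, so $f'$ is the convolution of $f$ with a Schwartz function. An entire function lies in $L^2(\varrho)$ exactly when it lies in $L^2(\tilde\varrho)$, where $\tilde\varrho(k)=\varrho(1+|k|)$. The convolution preserves the latter space, because $\tilde\varrho(k)\le(1+|k-k'|)^{C_1}\tilde\varrho(k')$. Boundedness now follows from the closed graph theorem.

The dilation $f(k)=F(rk)$ identifies $\mathcal H_r$ with the fixed space $\mathcal H_1$. Under it $\|f\|^2=\langle Q_rF,F\rangle$, where $Q_r$ is the compression to $\mathcal H_1$ of multiplication by $\varrho(k/r)/(r\varrho(k))$. By (7), $Q_r$ is invertible and is a smooth function of $r$ in operator norm. Therefore

$$\mathcal K_r(z,\zeta)=F_r(rz),\qquad F_r=Q_r^{-1}\mathcal K_1(\cdot,r\zeta),\tag{16}$$

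is smooth in $r$. Its derivative is $(\partial_rF_r)(rz)+zF_r'(rz)$. This has type at most $r$, and after division by $z+i$ it is a continuous $L^2(\varrho)$-valued function of $r$.

*Step 3: the differential equation.* Let $\mathcal N_r$ consist of the entire functions $S$ of type at most $r$ such that $S/(k+i)\in L^2(\varrho)$ and

$$\langle S,f\rangle=0\quad\text{whenever } f,\ kf\in\mathcal H_r .$$

If $S(\pm i)=0$, the choice $f=S/(k^2+1)$ forces $S=0$. Hence the even and odd parts of $\mathcal N_r$ each have dimension at most one.

As a function of $z$, $(z-\zeta)\mathcal K_r(z,\zeta)$ lies in $\mathcal N_r$ by the reproducing property. So does $\partial_r\mathcal K_r(z,\zeta)$. Indeed, for $f$ of type less than $r$ we may differentiate the identity $\langle f,\mathcal K_r(\cdot,\zeta)\rangle=f(\bar\zeta)$ in $r$. A general $f$ is the limit of $f(\lambda k)$, as $\lambda\uparrow1$, in $L^2((1+k^2)\varrho)$.

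The odd part of $\mathcal N_r$ is spanned by $B_r(z)=z\mathcal K_r(z,0)$. Since $(z-\zeta)\mathcal K_r$ is nonzero and antisymmetric, there is a real even function $A_r\in\mathcal N_r$ with

$$(z-\zeta)\mathcal K_r(z,\zeta)=B_r(z)A_r(\zeta)-A_r(z)B_r(\zeta).\tag{17}$$

Setting $\zeta=0$ gives $A_r(0)=1$. The part of (17) even in $z$ shows that $A_r$ is smooth in $r$. Invariance under $(z,\zeta)\to(-z,-\zeta)$ gives

$$\partial_r\mathcal K_r(z,\zeta)=\alpha A_r(z)A_r(\zeta)+\beta B_r(z)B_r(\zeta),\tag{18}$$

where $\alpha=V'\ge0$ and $\beta=V_1'/V^2\ge0$. Put $\zeta=0$ in (18), and then differentiate the even part of (17). This yields

$$\partial_rB_r=z\alpha A_r,\qquad \partial_rA_r=-z\beta B_r.\tag{19}$$

We claim that $\alpha\beta=1$. For $\kappa>0$ put $A=A_r(i\kappa)$ and $B=-iB_r(i\kappa)$, so that $A'=\kappa\beta B$ and $B'=\kappa\alpha A$. By (17),

$$AB=\kappa\,\mathcal K_r(i\kappa,-i\kappa)=\kappa\sup_f\frac{|f(i\kappa)|^2}{\|f\|^2}=e^{2\kappa r+o(\kappa)}\qquad(\kappa\to\infty).$$

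The upper estimate here is (14). The lower one comes from Fourier transforms of positive bumps supported near an end of $(-r,r)$.

Now $(\ln AB)'=\kappa(\alpha A/B+\beta B/A)\ge2\kappa\sqrt{\alpha\beta}$. Integrating over any interval and letting $\kappa\to\infty$ gives $\alpha\beta\le1$.

For the opposite inequality let $\delta>0$, $\nu^2=(\alpha+\delta)/(\beta+\delta)$ and $\Theta=\nu A^2+B^2/\nu$. Since $\Theta\ge2AB$, and $A_r,B_r$ have type at most $r$, we have $\ln\Theta=2\kappa r+o(\kappa)$. On compact intervals,

$$(\ln\Theta)'\le2\kappa\sqrt{(\alpha+\delta)(\beta+\delta)}+|\nu'/\nu| .$$

Integrating, and letting $\kappa\to\infty$ and then $\delta\to0$, gives $\alpha\beta\ge1$.

*Step 4: the function $w=V'$ solves the problem.* Replacing $\varrho$ by $\varrho(k/\lambda)/\varrho(1/\lambda)$ leaves the constants in (7) unchanged. It replaces $w(r)$ by $\varrho(1/\lambda)w(\lambda r)$. It is therefore enough to estimate $w$ at $r=1$, assuming $\varrho(1)=1$. In that case

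$$\min(k,1/k)^{C_1}\le\varrho(k)\le Ck^{\epsilon-1}+k^{C_1}.$$

The bound (14) and a fixed test function give $V(1)\asymp1$ and $V_1(1)\le C$.

Let $e_0,e_1\in\mathcal H_1$ represent the functionals $F(0)$ and $F'(0)$. Then $V=\langle Q_r^{-1}e_0,e_0\rangle$ and $V_1=r^2\langle Q_r^{-1}e_1,e_1\rangle$, with $Q_1=1$. So all derivatives of $V$ and $V_1$ at $r=1$ are bounded in terms of the $C_j$. In particular $\alpha(1)$ and $\beta(1)=1/\alpha(1)$ are both bounded.

Undoing the rescaling gives $w(r)\asymp1/\varrho(1/r)$, the derivative bounds in (7), and $V\asymp rw$. By (8) for $\varrho$, $V(r)\to0$ as $r\to0$. Hence $V=\int_0^rw$ and $w\in\mathcal S$.

The same rescaling shows that $\mathcal K_r/V(r)$ is a locally bounded entire function of $(rz,r\zeta)$, uniformly in $r$. Thus $\mathcal K_r(z,\zeta)=V(r)(1+O(r))$ for fixed $z,\zeta$ as $r\to0$. By (17), $B_r\to0$ and $A_r\to1$. Equation (19) then integrates to (9), so $A_r(k)=u_k(r)$.

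By (18), the even part of $\mathcal K_r$ is $\int_0^ru_zu_\zeta w$. Consequently $g\mapsto\hat g$ maps $L^2((0,r),w)$ isometrically onto the even part of $\mathcal H_r$. The spectral measure $\rho$ of $w$ therefore gives these functions the same inner products as $\varrho\,dk$.

Let $h(k)$ be the Fourier transform of an even bump in $(-1,1)$, with $h(0)=1$. Pairing $h(\delta k)\cos kx$ with $h(\delta k)$ shows that $h(\delta k)^2(d\rho-\varrho\,dk)$ has zero cosine transform for every $\delta>0$. Hence $d\rho=\varrho\,dk$.

*Step 5: uniqueness.* Let $w\in\mathcal S$ be any weight with density $\varrho$. We show that $\int_0^rw=V(r)$, which depends only on $\varrho$.

By (13), the transform $f$ of the indicator function of $(0,r)$ lies in $\mathcal H_r$. It has $f(0)=\|f\|^2=\int_0^rw$. So $V(r)\ge\int_0^rw$.

Conversely, let $f\in\mathcal H_r$ be even, and write $f=\hat g$. Let $g_\delta$ be the indicator function of $(0,\delta)$ divided by $\int_0^\delta w$. The function $f(k)h(\delta k)$ is a superposition of $\cos kt$ with $|t|\le r+\delta$. Waves governed by $L$ have unit speed, so $f(\sqrt L)h(\delta\sqrt L)g_\delta$ vanishes beyond $r+2\delta$.

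The transform of this function is $f(k)h(\delta k)\hat g_\delta(k)$. It tends to $f$ in $L^2(\varrho)$, by (13) and dominated convergence. Thus $g$ vanishes beyond $r$, and

$$|f(0)|^2=\Big|\int_0^rgw\Big|^2\le\|f\|^2\int_0^rw .$$

This gives $V(r)\le\int_0^rw$ and completes the proof of Result 1.

## IV. Implications for fractional and emergent dimensions

A proposed continuous flow $d(\tau)$ determines a radial return probability up to normalization:

$$p_d(\tau)=\exp\Big[-\frac12\int_1^\tau\big(d(s)-1\big)\frac{ds}s\Big].$$

Recall that $p$ is completely monotone if $(-1)^jp^{(j)}\ge0$ for all $j$. By Bernstein's theorem, this holds exactly when $p$ is the Laplace transform of a positive measure [17].

**Result 2.**

*(a) A function $d$ is the spectral dimension of some $w\in\mathcal S$ if and only if $p_d=\int_0^\infty e^{-\tau k^2}\varrho\,dk$ with $\varrho\in\mathcal S$. The weight is unique up to a constant factor. It defines a model of type (G) if and only if $\int^\infty p_d\,d\tau<\infty$.*

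*(b) For $w\in\mathcal S$ there is a constant $C$ such that, for all $r_1,r_2$,*

$$\Big|\int_{r_1}^{r_2}\big[d_S(r^2)-2-n(r)\big]\frac{dr}r\Big|\le C.\tag{20}$$

*At either end of the range of scales, $d_S$ has a limit if and only if $n+2$ has one, and the two limits agree.*

*(c) Suppose $1<\inf d\le\sup d<\infty$. Then $d$ is a uniform limit on $(0,\infty)$ of spectral dimensions of weights in $\mathcal S$ if and only if $p_d$ is completely monotone. The approximants can be chosen with $p\asymp p_d$, so they are of type (G) whenever $\int^\infty p_d\,d\tau<\infty$.*

Existence and uniqueness in (a) follow from Result 1 and the injectivity of the Laplace transform. Equations (7), (8) and (11) give

$$p(r^2)\asymp\frac{\varrho(1/r)}r\asymp\frac1{r\,w(r)}.$$

This proves the last claim of (a). Taking logarithms proves (20).

For the limits, consider $w_\lambda(r)=w(\lambda r)/w(\lambda)$, whose spectral dimension is $d_S(\lambda^2\tau)$. By the Arzelà–Ascoli theorem, every sequence $\lambda\to0$ or $\lambda\to\infty$ has a subsequence along which $w_\lambda\to w_*\in\mathcal S$ smoothly on compact sets. By Step 1 the spectral dimensions converge as well.

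If $n\to n_*$, then $w_*=r^{n_*}$. Its spectral dimension is constant by scaling, and equals $n_*+2$ by (20). If instead $d_S\to d_*$, then $w_*$ has constant spectral dimension $d_*$, and $d_*>1$ by (10). Part (a) forces $w_*=r^{d_*-2}$, so $n\to d_*-2$. This proves (b).

In (c), necessity holds because pointwise limits of completely monotone functions are completely monotone. For sufficiency write $p_d=\int e^{-\tau q^2}d\rho(q)$. There is no atom at zero, since $p_d\to0$. Put $\theta=\sup d-1$, and for $m>\theta+1$ define

$$\varrho_m(k)=\frac1k\int h_m\Big(\ln\frac kq\Big)d\rho(q),\qquad h_m(s)=\frac m{\pi\cosh ms}.$$

We first show that $k\varrho_m(k)\asymp p_d(k^{-2})$ for fixed $m$. For $\lambda\ge1$ we have $\rho([0,\lambda k])\le e\lambda^\theta p_d(k^{-2})$. Summing over dyadic intervals gives the upper bound.

For the lower bound, regard $z=\tau q^2$ as a random variable under the probability measure $e^{-z}d\rho/p_d(\tau)$. It satisfies

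$$\langle z\rangle=\frac{d(\tau)-1}2,\qquad\langle e^{z/2}\rangle=\frac{p_d(\tau/2)}{p_d(\tau)}\le2^{\theta/2}.$$

Its mean is bounded below and its second moment is bounded above. So some fixed interval $[\delta,1/\delta]$ has probability bounded below, uniformly in $\tau$. Taking $\tau=k^{-2}$ gives the lower bound.

This comparison and $\inf d>1$ imply (8) for $\varrho_m$. The derivative bounds follow from $|h_m^{(j)}|\le C_{j,m}h_m$. Thus $\varrho_m\in\mathcal S$, and Result 1 supplies a weight with return probability

$$p_m(\tau)=\int h_m(s)\,p_d(\tau e^{2s})\,ds.$$

The ratio $p_d(\tau e^{2s})/p_d(\tau)$ lies between $e^{-\theta|s|}$ and $e^{\theta|s|}$, so $p_m\asymp p_d$. The new spectral dimension is the average of $d(\tau e^{2s})$ with weight $h_m(s)p_d(\tau e^{2s})$. Finally,

$$\tau\,d'(\tau)=2\langle z\rangle-2\,\mathrm{Var}(z)\tag{21}$$

is bounded. The average therefore differs from $d(\tau)$ by $O(1/m)$, uniformly in $\tau$. This proves (c).

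Complete monotonicity is a familiar necessary condition, used for instance in [18] to constrain random walk data. It does exclude flows: by (21), every realizable flow obeys $\tau d_S'\le d_S-1$. Part (c) shows that the models impose no further restriction, apart from the integrability needed for the potential to vanish at infinity. Part (a) also characterizes the fractional Einstein Hamiltonians of [2] with vanishing cosmological constant. They are the only models of type (G), with $w\in\mathcal S$, whose spectral dimension is constant.

We turn to the CDT curve. Let $1<d_0<d_\infty$, and put $\xi=(d_0-1)/2$ and $\omega=(d_\infty-d_0)/2$. Equation (1) corresponds to $p_d\propto\tau^{-\xi}(\tau+\ell^2)^{-\omega}$. The convolution theorem gives

$$\varrho(k)\propto k^{d_\infty-2}I(\ell^2k^2),\qquad I(x)=\int_0^1t^{\omega-1}(1-t)^{\xi-1}e^{-xt}dt.\tag{22}$$

Here $I(x)\asymp(1+x)^{-\omega}$, and $|x^jI^{(j)}(x)|\le C_jI(x/2)\le C_j'I(x)$. Hence $\varrho\asymp k^{d_\infty-2}(1+\ell k)^{d_0-d_\infty}$ and $\varrho\in\mathcal S$.

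It follows that *whenever $1<d_0<d_\infty$ and $d_\infty>3$, the curve (1) is exactly the spectral dimension of a model of type (G), unique in $\mathcal S$ up to normalization.* This includes the central values of [3].

Models of types (LB) and (X) also need $w'>0$. By Result 2(b), a short distance limit of $d_S$ must then be at least two, in line with the bound argued for in [5]. The next result reaches that bound.

**Result 3.** *Suppose that*

$$\tau P(\tau)=\int_{[0,\infty)}\frac{d\mathfrak m(\ell)}{\tau+\ell^2}<\infty\tag{23}$$

*for a nonzero positive measure $\mathfrak m$. Then $P$ is the return probability of a unique $w\in\mathcal S$, and $w'>0$ on $(0,\infty)$.*

To prove this, define $\psi_0=2k^2$ and, for $\ell>0$,

$$\psi_\ell(k)=\frac1{2\ell^4}\int_0^\infty(1-\cos kx)\,x\,e^{-x^2/4\ell^2}dx.$$

Gaussian integration gives

$$\int_0^\infty e^{-\tau k^2}\psi_\ell\,dk=\frac{\sqrt\pi}{2\sqrt\tau\,(\tau+\ell^2)}.$$

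So $\psi_\ell$ is a multiple of (22) with $(d_0,d_\infty)=(2,4)$, and $\psi_\ell\asymp k^2/(1+\ell^2k^2)$. By scaling it obeys (7) with constants independent of $\ell$. These inequalities survive positive superposition. The density $\varrho=4\int\psi_\ell\,d\mathfrak m$ belonging to (23) therefore lies in $\mathcal S$, and Result 1 supplies $w=V'$.

If $\mathfrak m$ is concentrated at $\ell=0$, then $w\propto r^2$ and we are done. Otherwise, let $g$ be a real Lipschitz function supported in $[-r,r]$. By Plancherel's theorem, its ordinary Fourier transform lies in $\mathcal H_r$ and has squared norm

$$\mathcal E(g)=c_0\int g'^2+\iint\big(g(x)-g(y)\big)^2J(x-y)\,dx\,dy.$$

Here $c_0\ge0$, $J\ge0$, and $J(x)\ge c|x|$ for $|x|\le4r$, with some $c=c(r)>0$. Such transforms approximate the extremal function $f=\mathcal K_r(\cdot,0)$, as one sees from $f(\lambda k)h(\delta k)$ with $\lambda r+\delta<r$. Thus (15) becomes

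$$V(r)=\sup_g\Big[2\int g-\mathcal E(g)\Big].$$

Replacing $g$ by $|g|$ does not decrease the bracket. Choose $g\ge0$ within $\varepsilon$ of the supremum, so that $\int g\ge(V(r)-\varepsilon)/2$.

For $0<s<r$ consider the translates $g(x-s)$ and $g(x+s)$. Their maximum is admissible at radius $r+s$, and their minimum at radius $r-s$. Write $\Phi(x)=g(x-s)-g(x+s)$, with positive and negative parts $\Phi_\pm$. Passing from the translates to their maximum and minimum preserves the sum of the integrals and the sum of the gradient terms. It lowers the sum of the nonlocal terms by $4\iint\Phi_+(x)\Phi_-(y)J(x-y)$. Hence

$$V(r+s)+V(r-s)-2V(r)+2\varepsilon\ \ge\ 4c\iint\Phi_+(x)\Phi_-(y)\,(x-y)\,dx\,dy.$$

Now $\int\Phi=0$ and $\int x\Phi=2s\int g$. The double integral therefore equals $(\int\Phi_+)(\int x\Phi)$. Since $\Phi$ is supported in $[-2r,2r]$, we also have $\int\Phi_+\ge(4r)^{-1}\int x\Phi$. So the right side is at least $4cs^2(\int g)^2/r$. Letting $\varepsilon\to0$ and then $s\to0$ gives

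$$w'=V''\ge\frac{cV^2}{r}>0,$$

which proves Result 3.

For the curve (1) we have $\tau P\propto\tau^{-(d_0-2)/2}(\tau+\ell^2)^{-\omega}$. Suppose $2\le d_0<d_\infty\le4$. This function is then analytic off the negative axis, positive on the positive axis and zero at infinity, and it maps the upper half plane into the lower one. These properties imply the Stieltjes representation (23) [17]. Hence (1) is realized exactly in type (X), and also in type (LB) if $d_\infty>3$. *In particular, the CDT flow from four to two dimensions is realized exactly under all three prescriptions.*

The flow also fixes properties of the black holes. Consider type (G) with $d_\infty=4$, normalized by

$$p=(4\pi\tau^3)^{-1/2}(1+\ell^2/\tau)^{-\omega}.$$

The weight $w_\lambda$ has return probability $\lambda w(\lambda)p(\lambda^2\tau)$. As $\lambda\to\infty$ this tends to the value $(4\pi\tau^3)^{-1/2}$ belonging to the weight $r^2$. Therefore $w/r^2\to1$ and $\phi\sim1/r$, so that $\mu=2GM$ in (5).

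For $d_0<3$, Result 2(b) shows that $1/w$ is integrable at the centre. The Green function there is $\phi(0)=\int_0^\infty p\,d\tau$, which is a beta integral. Since $\phi$ decreases, a horizon exists exactly when

$$M>\frac1{2G\phi(0)}=\frac{\ell}{G}\,\frac{\Gamma\big((4-d_0)/2\big)}{\Gamma\big((3-d_0)/2\big)}.\tag{24}$$

For $d_0=2$ the threshold is $\ell/(\sqrt\pi\,G)$.

An elementary case provides a check. For $w=(r+2\ell)^2$ one finds

$$u_k=\frac{2\ell\cos kr+k^{-1}\sin kr}{r+2\ell},\qquad\varrho=\frac2\pi\,\frac{k^2}{1+4\ell^2k^2}.$$

This agrees with (11), and $\int_0^\infty p\,d\tau=1/2\ell=\phi(0)$. The convolution theorem gives

$$P\propto\int_0^\infty e^{-\tau\lambda}\big[1-(1+4\ell^2\lambda)^{-1/2}\big]d\lambda ,$$

which is proportional to the return probability of $-\nabla^2+\ell^2\nabla^4$ on $\mathbb R^4$. The whole dimensional flow of that fourth order operator is thus carried by the second derivative model with $-g_{tt}=1-2GM/(r+2\ell)$.

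## V. Conclusions

The proposal of [2] was that the arbitrary functions of spherically symmetric gravity leave room for emergent dimensions. We have determined how much room they leave. Within the class $\mathcal S$, and for each of the three prescriptions, the spectral dimension determines the Hamiltonian up to normalization through (15) and (4). Every bounded flow with $\inf d>1$ whose radial return probability is completely monotone and integrable at late times is realized to arbitrary uniform accuracy. The CDT curve is realized exactly, and with the Gauss law prescription it implies the mass threshold (24).

These results have a definite scope. They concern diffusion from the centre of the massless solution, whereas CDT averages over starting points and geometries. We have matched the two functions of $\tau$, and have not derived the Hamiltonian from CDT. The black holes depend on which prescription ties the diffusion to the dynamics, and we make no claim that they are nonsingular. For types (LB) and (X), condition (23) is sufficient, and a full characterization of the flows with increasing $w$ remains open.
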